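\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\np{\noindent}
\def\pf{\np{\bf Proof:}\ }
\def\endpf{\hfill$\Box$\bigskip}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\bB{{\bf B}}
\def\sgn{\operatorname{sgn}}

\begin{document}
\title{Holonomic isotopy by twisting closed braids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Birman and Wrinkle proved that holonomic knots of the same knot type
can be joined through holonomic knots. Their proof rests on Markov's theorem,
on Vassiliev's holonomic moves, and on Garside's solution to the conjugacy
problem in the braid groups. We give a short proof which keeps only the first of
these. The place of Garside's theory is taken by one formula: rotate the
cross-section of a closed braid at angle $\theta$ through the angle
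$N\cos\theta$, with $N$ large.
\end{abstract}

\section{Introduction:}\label{section:intro}

A smooth function $f:\R\to\R$ of period $2\pi$ determines an oriented closed
curve $jf=(f,f',f'')$ in $xyz$-space. If $jf$ is an embedding of the circle, it
is called a {\em holonomic knot}, with {\em defining function} $f$. A smooth
family of defining functions is a {\em holonomic isotopy}. (The curve
$(-f,f',-f'')$ used in \cite{BW} differs from ours by a rotation.) Knot types are
oriented, and diagrams are projections to the $xy$ plane. We begin with three
elementary observations.

\begin{enumerate}
\item[(1)] Defining functions form an open set in the $C^3$ topology. So a small
perturbation makes any holonomic knot generic, and it makes any holonomic isotopy
generic without moving its generic ends. We may therefore ignore genericity
during our constructions.

\item[(2)] At a crossing with $y\neq0$, the over and under branches of the
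diagram have tangent vectors $(y,z_1)$ and $(y,z_2)$ with $z_1>z_2$. The sign of
the crossing is thus $-\sgn y$.

\item[(3)] Introduce coordinates $(w,\theta)$ by $x=e^w\cos\theta$,
$y=-e^w\sin\theta$. Along $jf$ we have $d\theta/dt=(y^2-xz)/(x^2+y^2)$. Hence a
holonomic knot on which
\[ y^2-xz>0 \]
is a closed braid about the $z$ axis. We call it a {\em holonomic braid}. If it
has $n$ strands, then $f$ and $f'$ each have $2n$ zeros per period, as is required
of the holonomic closed braids of \cite{BW}.
\end{enumerate}

\np Holonomic knots are due to Vassiliev \cite{Vass}, who showed that they occur
in every tame knot type and asked whether the knot type determines the holonomic
isotopy class. Birman and Wrinkle \cite{BW} sharpened his result and answered his
question, in the two theorems below. The framed version of the question has a
different answer; see Ekholm and Wolff \cite{EW}.

\begin{theorem}\label{theorem:existence}
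Each tame knot type contains a holonomic braid whose number of strands is the
braid index of that knot type.
\end{theorem}

\begin{theorem}\label{theorem:isotopy}
Suppose that $f_0$ and $f_1$ define holonomic knots of the same knot type. Then
there is a holonomic isotopy $F:S^1\times[0,1]\to\R$ with $F(\cdot,0)=f_0$ and
$F(\cdot,1)=f_1$. If $f_0$ and $f_1$ are generic, $F$ can be taken generic.
\end{theorem}

\np The proof in \cite{BW} uses Markov's theorem to reduce Theorem
\ref{theorem:isotopy} to a statement about conjugate braids. That statement is
then proved by following Garside's algorithm \cite{Gar,EM} with holonomic moves
quoted from \cite{Vass}. This calls on the embedding of the positive braid monoid,
on normal forms, on summit forms, and on the theorem which connects any two
summit forms of a braid.

We keep the reduction by Markov's theorem, and our purpose is to show that the
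rest is unnecessary. Proposition \ref{prop:twist} makes a whole isotopy of closed
braids holonomic at once, by twisting it. Nothing is assumed from \cite{BW},
\cite{Gar} or \cite{Vass}.

In \S\ref{section:background} we recall the classical facts about closed braids
and describe a holonomic braid by one real function of $\theta$. The proofs are in
\S\ref{section:proofs}.

\bigskip

\np{\bf Remark:} Several ideas below have earlier sources. Propositions
\ref{prop:braiding} and \ref{prop:stabilize} are versions of results of Vassiliev,
listed as (V2) and (V3)(c) in \cite{BW}; we prove them by formulas. Making a braid
positive by adding full twists is Garside's device, and it is the basis of the
proof of Theorem \ref{theorem:existence} in \cite{BW}. Full twists are also used
with Legendrian braids in dynamics \cite{GVV,VGVW}. Meeting a differential
condition by a fast rotation goes back to Nash \cite{Nash}. What we believe to be
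new is the use of such a rotation, in families, to dispose of the conjugacy
problem.

\section{Background and notation:}\label{section:background}

\np{\bf Holonomic curves.} It is convenient to free the parameter. Call a smoothly
embedded closed curve $(x,y,z)$ {\em holonomic} if
\[ x'=\lambda y,\qquad y'=\lambda z\qquad\mbox{for some smooth }\lambda>0. \]
In the time $\int\lambda$ the curve is $jf$, where $f=x$ has some period $2\pi c$.
Then $f(ct)$ is a defining function. Its knot is the image of the curve under
$(x,y,z)\mapsto(x,cy,c^2z)$, a map which preserves knot types, the condition
$y^2-xz>0$, and closed braid types. This normalization is smooth in families. It
does nothing to a holonomic knot except possibly to translate $t$, which is a
holonomic isotopy. So it suffices to work with holonomic curves, or with functions
of arbitrary period. Piecewise smooth families are smoothed by reparametrizing
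them.

\bigskip

\np{\bf Closed braids.} A knot which is a closed $n$-braid about the $z$ axis is
described by the function $\zeta=w+iz$ of $\theta\in\R/2\pi n\Z$, which is unique
up to shifting $\theta$ by a multiple of $2\pi$. For any function $\zeta$ on this
circle we write
\[ \zeta_k(\theta)=\zeta(\theta+2\pi k)-\zeta(\theta),\qquad 0<k<n. \]
Thus a {\em closed braid} is a smooth complex function $\zeta$ for which no
$\zeta_k$ has a zero. This condition is $C^0$-open. A {\em braid isotopy} is a path
of closed braids. We write
\[ w+iu\approx w+i\tilde u \]
if $u_k\tilde u_k>0$ at each zero of each $w_k$. In that case both functions are
closed braids, and the segment between them is a braid isotopy which does not
change the diagram.

If the diagram has no crossing on the ray $\theta=\theta_0$, then cutting along
this ray gives an element of the braid group $\bB_n$, with the strands numbered
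from the outside inwards. This element is unchanged by braid isotopies which put
no crossing on the ray.

\bigskip

\np{\bf The contributions of Alexander and Markov.} We use the following classical
facts, for which see \cite{Bir} or \cite{Morton}.

\begin{enumerate}
\item[(A).] Every tame knot type is represented by a closed braid.
\item[(M).] Conjugate braids have braid isotopic closures. Two braids whose
closures have the same knot type are connected by finitely many conjugations and
moves $\beta\leftrightarrow\beta\sigma_n^{\pm1}$, where $\beta\in\bB_n$ and
$\beta\sigma_n^{\pm1}\in\bB_{n+1}$.
\end{enumerate}

\np{\bf Holonomic braids as functions of $\theta$.} Let $\cA$ be the algebra of
smooth complex functions on $\R/2\pi n\Z$ whose derivatives vanish at the
multiples of $\pi$. It is $C^0$-dense in the space of all smooth functions. The
derivation
\[ D=\frac{d}{d\cos\theta}=-\frac1{\sin\theta}\,\frac d{d\theta} \]
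takes elements of $\cA$ to smooth functions. Call a real function $w\in\cA$
{\em admissible} if $w+iDw$ is a closed braid.

\begin{lemma}\label{lemma:model}
The holonomic $n$-braids are exactly the curves
\[ \gamma(w)=e^w\Bigl(\cos\theta,\ -\sin\theta,\
\frac{v}{1+v\cos\theta}-\cos\theta\Bigr),\qquad v=Dw, \]
where $w$ is admissible and $1+v\cos\theta>0$. As closed braids,
$\gamma(w)\approx w+iDw$.
\end{lemma}

\pf Let $w\in\cA$ be real, with $\lambda=1+v\cos\theta>0$. Differentiating
$\gamma(w)$ with $w'=-v\sin\theta$ gives $x'=\lambda y$ and $y'=\lambda z$. Also
$y^2-xz=e^{2w}/\lambda>0$. For fixed $\theta$ and $w$, the coordinate $z$ is a
strictly increasing function of $v$. So $\gamma(w)$ is embedded exactly when $w$
is admissible, and then $\gamma(w)\approx w+iDw$.

Conversely, parametrize a holonomic braid by $\theta$. Then
$w'=e^{-2w}(xx'+yy')=e^{-2w}\lambda y(x+z)$ vanishes where $\sin\theta$ does, so
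$w\in\cA$. The equation $x'=\lambda y$ now forces $\lambda=1+v\cos\theta$, and
$y'=\lambda z$ forces $z$ to be as stated. \endpf

\section{The proofs:}\label{section:proofs}

We start with the step which replaces Garside's theory.

\begin{proposition}\label{prop:twist}\
\begin{enumerate}
\item[{\rm(a)}] Every closed braid is braid isotopic to a holonomic braid. If
$\theta_0=\pm\pi/2$ and the given diagram has no crossing on the ray
$\theta=\theta_0$, then the isotopy can be chosen to put none there.
\item[{\rm(b)}] Holonomic braids which are braid isotopic are holonomically
isotopic.
\end{enumerate}
\end{proposition}

\pf For $\zeta=w+iu\in\cA$ consider the Wronskian
\[ W(\zeta)=u\,Dw-w\,Du=-\operatorname{Im}(\bar\zeta\,D\zeta). \]
Call $\zeta$ {\em monotone} if all the $W(\zeta_k)$ are everywhere positive. This
says that any two strands revolve about each other clockwise while $\cos\theta$
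increases, and anticlockwise while it decreases. Define the {\em twist}
\[ T_N\zeta=e^{-iN\cos\theta}\zeta,\qquad N\geq0. \]
Since $D\cos\theta=1$, we have
\[ W(T_N\zeta)=W(\zeta)+N|\zeta|^2,\qquad
W(\zeta-iNw\cos\theta)=W(\zeta)+Nw^2. \]
Both operations commute with passing from $\zeta$ to $\zeta_k$. We draw three
conclusions.

\begin{enumerate}
\item[(i)] {\em If $\zeta=w+iu$ is monotone, then $w$ is admissible and
$\zeta\approx w+iDw$.} Indeed, at a zero of $w_k$ we have
$u_k\,Dw_k=W(\zeta_k)>0$.

\item[(ii)] {\em Twisting is a braid isotopy and preserves monotonicity. A single
large twist makes all members of a compact family of closed braids in $\cA$
monotone.} This follows from the first identity, because $|\zeta_k|$ is bounded
away from zero on the family.

\item[(iii)] {\em Every admissible $w$ is the real part of a monotone braid.}
Choose a real $u\in\cA$ so close to $Dw$ that $\zeta=w+iu\approx w+iDw$. Then
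$W(\zeta_k)>0$ at the zeros of $w_k$. By compactness and the second identity,
$\zeta-iNw\cos\theta$ is monotone for large $N$.
\end{enumerate}

\np To prove (a), perturb the given braid into $\cA$, twist it until it is
monotone, and let $w$ be the real part of the result. By (i) the braid is now
isotopic to $w+iDw$, and hence to $\varepsilon(w+iDw)$ for any $\varepsilon>0$. For
small $\varepsilon$, Lemma \ref{lemma:model} applies to $\varepsilon w$ and gives
the holonomic braid $\gamma(\varepsilon w)$. The twist is the identity where
$\cos\theta=0$, so none of these steps puts a crossing on the ray
$\theta=\theta_0$.

To prove (b), let $\gamma(w^0)$ and $\gamma(w^1)$ be braid isotopic. By (iii),
$w^0$ and $w^1$ are the real parts of monotone braids $\zeta^0$ and $\zeta^1$. By
(i) and Lemma \ref{lemma:model}, these are joined by a braid isotopy $\zeta^s$.
Since $\cA$ is dense and closed braids form an open set, we may take $\zeta^s$ to
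be a polygonal path in $\cA$. For large $N$, (ii) shows that the path
\[ \zeta^0\ \xrightarrow{\ \rm twist\ }\ T_N\zeta^0\
\xrightarrow{\ T_N\zeta^s\ }\ T_N\zeta^1\
\xrightarrow{\ \rm untwist\ }\ \zeta^1 \]
consists of monotone braids. By (i), its real part is a path $w^s$ of admissible
functions from $w^0$ to $w^1$. For small $\varepsilon$, the curves
$\gamma(\varepsilon w^s)$ are all defined and form a holonomic isotopy. The curves
$\gamma(rw^0)$ and $\gamma(rw^1)$, $\varepsilon\leq r\leq1$, connect its ends to
the given braids. \endpf

\begin{proposition}\label{prop:braiding}
Every holonomic knot is holonomically isotopic to a holonomic braid.
\end{proposition}

\pf We first move the minima of $f$ to the left and the maxima to the right. After
a perturbation $f$ is a Morse function, so for some $\delta>0$ the knot misses the
strip $\{|y|\leq\delta,\ z=0\}$. Let $\kappa\geq0$ be a smooth even function
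supported in $(-\delta,\delta)$, with $\kappa(0)>0$. Then
$\chi(y)=\int_y^\delta r\kappa(r)\,dr$ is also supported there, and $\chi(0)>0$.
For $s\geq0$ put
\[ \Phi_s(x,y,z)=\Bigl(x-s\,\sgn(z)\chi(y),\ \ y,\ \
\frac z{1+s|z|\kappa(y)}\Bigr). \]
This is a smooth embedding of the complement of the strip: it fixes $y$, changes
$z$ by a function with positive derivative, and translates $x$. Because
$\chi'=-y\kappa$, it carries our knot to a holonomic curve, with $\lambda$
multiplied by $1+s|z|\kappa(y)$. For large $s$ the new curve satisfies
\[ xz<0\ \mbox{ wherever }y=0. \tag{$*$} \]

Now take any holonomic curve satisfying $(*)$, and apply the diffeomorphisms
\[ \Psi_r(x,y,z)=\bigl(x,\ \mu y,\ \mu^2(z-2rxy^2)\bigr),\qquad
\mu=e^{-rx^2},\quad r\geq0. \]
The curve stays holonomic, with $\lambda$ divided by $\mu$, and $y^2-xz$ becomes
\[ \mu^2\,(y^2-xz+2rx^2y^2). \]
By $(*)$, we have $y^2-xz>0$ at the points of the curve where $xy=0$. By
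compactness the new quantity is positive on the whole curve for large $r$. \endpf

\begin{proposition}\label{prop:stabilize}
Let $\beta\in\bB_n$ close to a knot, and choose a sign. Some holonomic braid which
is braid isotopic to the closure of $\beta$ is holonomically isotopic to one which
is braid isotopic to the closure of $\beta\sigma_n^{\pm1}$.
\end{proposition}

\pf Let $\theta_0=\pm\pi/2$, with the chosen sign. Proposition \ref{prop:twist}(a)
provides a holonomic braid $jf$ which gives $\beta$ when it is cut along the ray
$\theta=\theta_0$. Let the innermost strand meet this ray at $t=0$, so that
$f(0)=0\neq f'(0)$. Choose $\eta>0$ so small that $f'\neq0$ on $[-\eta,\eta]$, and
so that the closed region $R$ between the arc $|t|\leq\eta$ and the $x$ axis meets
the diagram only in that arc.

We now make the motion $x=f(t)$ slow down, stop, and briefly reverse. Take a smooth
even function $b$ with support $[-\eta,\eta]$, such that $b(0)=1$, $b''(0)<0$, and
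$b'<0$ on $(0,\eta)$. Put
\[ \alpha_s(t)=t-s\int_0^tb. \]
Outside $[-\eta,\eta]$ this is a translation on each side. So replacing one period
of $f$, centered at $0$, by $f\circ\alpha_s$ gives a smooth function $g_s$ of
slightly longer period. The diagram changes only over $|t|\leq\eta$, where it
becomes the arc $(f(\alpha_s),\,\alpha_s'f'(\alpha_s))$.

For $0\leq s\leq1$, the function $\alpha_s$ is strictly increasing and
$\alpha_s'\leq1$. The new arc is therefore a graph over $x$ lying in $R$, and
$jg_s$ is injective. It is also an immersion: on $[-\eta,\eta]$ the derivative
$g_s'$ vanishes only for $s=1$ and $t=0$, and $g_1'''(0)=-b''(0)f'(0)\neq0$. Thus
$g_s$ is a holonomic isotopy, and by openness it continues to some $s$ slightly
larger than $1$.

For this $s$, the function $\alpha=\alpha_s$ decreases on a short interval
$[-t_1,t_1]$ and increases elsewhere. The new arc lies in $R$ or close to the
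origin, so it crosses no other part of the diagram. If it crosses itself, then
$\alpha$ and $\alpha'$ each take equal values at the two times involved. Since
$\alpha'$ is even and strictly increasing on $[0,\eta]$, these times are $\pm t$,
and since $\alpha$ is odd, $\alpha(t)=0$. Exactly one $t>0$ has this property. So
the arc has acquired a single curl, which surrounds the origin and has its crossing
on the ray $\theta=\theta_0$. The curl meets the $x$ axis at the times $\pm t_1$,
where $xz$ has the sign of $\alpha\alpha''$, which is negative. Hence $jg_s$
satisfies $(*)$, and $\Psi_r(jg_s)$ is a holonomic braid for large $r$.

The maps $\Psi_r$ move diagrams by a planar isotopy which fixes the $y$ axis
pointwise, and they preserve crossings. In particular $\Psi_r(jf)$ is still a
closed braid which gives $\beta$ when cut along the ray. The diagram of
$\Psi_r(jg_s)$ is obtained from that of $\Psi_r(jf)$ by inserting a curl around the
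origin into the innermost strand, at the cut. By (2) the new crossing has sign
$\sin\theta_0=\pm1$. This is the closure of $\beta\sigma_n^{\pm1}$. \endpf

\np{\bf Proof of Theorem \ref{theorem:existence}.} By (A) the knot type contains a
closed braid. Choose one with the fewest strands and apply Proposition
\ref{prop:twist}(a). \endpf

\np{\bf Proof of Theorem \ref{theorem:isotopy}.} Let $\beta$ be a braid whose
closure is a knot. By Proposition \ref{prop:twist}, there are holonomic braids which
are braid isotopic to this closure, and they all lie in one holonomic isotopy class
$H(\beta)$. This class is unchanged when $\beta$ is conjugated, and Proposition
\ref{prop:stabilize} says that $H(\beta\sigma_n^{\pm1})=H(\beta)$. By (M), it
depends only on the knot type of the closure.

By Proposition \ref{prop:braiding}, the knots $jf_0$ and $jf_1$ lie in classes
$H(\beta_0)$ and $H(\beta_1)$. The closures of $\beta_0$ and $\beta_1$ have the same
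knot type, so these classes coincide. This gives the isotopy $F$, and (1) allows us
to make it generic. \endpf

\end{document}
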